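\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sms}{\mathrm{ss}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
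\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Twisted Euler-Poincar\'e pairing for arbitrary automorphisms]{The twisted Euler-Poincar\'e pairing for arbitrary automorphisms of graded affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Euler-Poincar\'e pairing of a graded affine Hecke algebra, twisted by an arbitrary algebra automorphism, in terms of twisted elliptic pairings of the finite reflection group. No condition is imposed on the root system or on the complex parameters. K.~Y.~Chan proved such a formula for the identity and for the involution defined by the longest element. The proof rests on a rigidity theorem: modulo inner automorphisms, every automorphism is linear in Drinfeld's generators of the semisimple part. This also solves the isomorphism problem for graded affine Hecke algebras. If no component has type $I_2(m)$ with $m\geq 4$, we show further that every self-equivalence of the module category comes from an automorphism.
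\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\delta$ of a graded affine Hecke algebra acts on the $\Ext$-groups between $\delta$-equivariant modules. The alternating sum of its traces is the $\delta$-twisted Euler-Poincar\'e pairing. Chan \cite[Theorem 1.1]{Ch1} identified it with the twisted elliptic pairing of Ciubotaru-He \cite{CH1} for two automorphisms, the identity and the involution $\theta$ defined by the longest element of the Weyl group. He also pointed out that the pairing is defined for any automorphism. The purpose of this paper is to compute it in that generality.

To state the results, let $R\subset V$ be a finite root system with reflection group $W$. It need not be crystallographic, and its span $V_{\sms}$ may be smaller than $V$. Let $\HH$ be the graded affine Hecke algebra attached to $R$ and a complex parameter function $k$ (Definition \ref{def hecke}). For an algebra automorphism $\delta$ of $\HH$ and finite-dimensional $\HH\rtimes\langle\delta\rangle$-modules $X$ and $Y$, put
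\[
\EP^{\delta}_{\HH}(X,Y)=\sum_i(-1)^i\tr\big(\delta^*,\Ext^i_{\HH}(X,Y)\big).
\]
We do not assume that $\delta$ has finite order, or that it preserves $\CC[W]$, $S(V)$ or the filtration of $\HH$.

\begin{theorem}[Theorem \ref{thm formula}]\label{thm A}
Let $\delta$ be any automorphism of $\HH$. There are a unit $u\in\HH$, an element $g\in GL(V_{\sms})$ normalizing $W$, and a character $\epsilon:W\to\{\pm1\}$ such that $\dot\delta=u^{-1}\delta\in\HH\rtimes\langle\delta\rangle$ satisfies $\dot\delta t_w\dot\delta^{-1}=\epsilon(w)t_{gwg^{-1}}$, and such that the following holds for all $X$ and $Y$. If $R$ spans $V$, then
\[
\EP^{\delta}_{\HH}(X,Y)=\frac1{|W|}\sum_{w\in W}\tr_X\big((t_w\dot\delta)^{-1}\big)\,\tr_Y(t_w\dot\delta)\,{\det}_V\big(1-(wg)^{-1}\big).
\]
In general, $\EP^\delta_{\HH}(X,Y)$ is a sum of such expressions, one for each central character fixed by $\delta$, in which $g$ is extended to $V$ by the derivative of $\delta$ along $V^W$.
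\end{theorem}

For $\delta=\mathrm{Id}$ the formula goes back to Reeder \cite{Re} and Opdam-Solleveld \cite{OS}, and it is proved for all root systems and parameters in \cite[Proposition 8.1]{Ch2}. For $\delta=\theta$ it is the theorem of \cite{Ch1}. The twisted elliptic spaces of diagram automorphisms were studied by Ciubotaru-He \cite{CH2}. For diagram automorphisms the formula is a short consequence of Chan's Koszul type resolution (Proposition \ref{prop linear}; see Remark \ref{rmk outer} concerning an example in \cite{Ch1}). The substance of Theorem \ref{thm A} is the passage to arbitrary automorphisms, which requires the following rigidity theorem.

Let $\wt v$, $v\in V$, be Drinfeld's generators of $\HH$. We call an isomorphism between two graded affine Hecke algebras \emph{standard} if it has the form $t_w\mapsto\epsilon(w)t_{gwg^{-1}}$, $\wt v\mapsto\wt{g(v)}$ for $w\in W$ and $v\in V_{\sms}$.

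\begin{theorem}[Theorem \ref{thm rigid}]\label{thm B}
Let $\HH$ and $\HH'$ be graded affine Hecke algebras.
\begin{enumerate}
\item Every isomorphism $\HH\to\HH'$ is a standard isomorphism followed by an inner automorphism.
\item If $R$ has no component of type $I_2(m)$ with $m\geq4$, then every $\CC$-linear equivalence between the module categories of $\HH$ and $\HH'$ is induced by a standard isomorphism.
\end{enumerate}
\end{theorem}

Under the hypothesis of (2), Theorem \ref{thm A} therefore covers the twist by any self-equivalence of the module category. Statement (2) is false in type $B_2$ (Example \ref{ex B2}), and we do not classify the equivalences in the excluded types.

Standard isomorphisms can be listed explicitly, and this solves the isomorphism problem (Corollary \ref{cor iso}). For instance, suppose that $R$ is irreducible of rank at least $3$ and spans $V$, and that $k$ is positive. Then $\Out(\HH)$ is generated by the diagram automorphisms preserving $k$ and the Iwahori-Matsumoto involution. We also extend the semi-positivity result of \cite{Ch1} (Corollary \ref{cor positive}).

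The closest rigidity statement known to us is due to Antor-Okada \cite[Section 3]{AO}. They show that a graded isomorphism of graded Hecke algebras is determined by its restriction to the polynomial subalgebra. The idea of controlling automorphisms by the discriminant over the center is due to Ceken-Palmieri-Wang-Zhang \cite{CPWZ}, and it was applied to skew group algebras in \cite{GKM}. Our proof starts from that idea and has two steps. First, an estimate for the singularities of the discriminant shows that an isomorphism preserves degrees on $S(V_{\sms})^W$. Second, we compare the Rees algebras of $\HH$ and $\HH'$ by means of a reflexive bimodule. The only obstruction to its freeness lies in the elliptic characters of the parabolic subgroups of rank two, and we show that it vanishes.

The paper is arranged as follows. Section \ref{s prelim} fixes notation and computes the discriminant locus. Section \ref{s EP} defines the pairing and treats linear automorphisms. Sections \ref{s center} and \ref{s rigid} carry out the two steps just described. Section \ref{s final} proves Theorem \ref{thm A} and the corollaries.

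\section{Preliminaries}\label{s prelim}

\subsection{Root systems and notation}
Let $R$ be a finite reduced root system in a Euclidean space $V_0$, not necessarily crystallographic or spanning. We write $W$ for its reflection group, $\Delta\subset R^+$ for the simple and positive roots, and $m_{\alpha\beta}$ for the order of $s_\alpha s_\beta$. Put $V=\CC\otimes V_0=V_{\sms}\oplus V^W$, where $V_{\sms}$ is the span of $R$. Elements of $S(V)$ are polynomial functions on the dual space $V^\vee$. For $J\subset\Delta$, let $V_J$ be the span of $J$ and $W_J$ the parabolic subgroup. Types refer to the Coxeter graph, so that $B_2=I_2(4)$ and $G_2=I_2(6)$. All homomorphisms and functors are $\CC$-linear.

\subsection{Graded affine Hecke algebras}

\begin{definition}[\cite{Lu}]\label{def hecke}
Let $k:R\to\CC$ be $W$-invariant. The graded affine Hecke algebra $\HH$ is the vector space $S(V)\otimes\CC[W]$, with $S(V)$ and $\CC[W]=\bigoplus_w\CC t_w$ as subalgebras, subject to
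\[
t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=k_\alpha\langle v,\alpha^\vee\rangle\qquad(\alpha\in\Delta,\ v\in V).
\]
\end{definition}

Rescaling an orbit of roots together with its parameter does not change $\HH$. We therefore assume that all roots have length one.

The center of $\HH$ is $Z=S(V)^W$ \cite[Proposition 4.5]{Lu}, and $\HH$ is free of rank $|W|^2$ over $Z$. We have $\HH=\HH_{\sms}\otimes S(V^W)$, where $\HH_{\sms}$ is generated by $W$ and $V_{\sms}$ and has center $Z_{\sms}=S(V_{\sms})^W$. The subalgebra generated by $W_J$ and $V$ is denoted by $\HH_J$. The degree in $S(V)$ filters $\HH$, and $\gr\HH=S(V)\rtimes W$. Objects attached to a second algebra $\HH'$ carry a prime.

For $v\in V$ put $\wt v=v-\frac12\sum_{\alpha\in R^+}k_\alpha\langle v,\alpha^\vee\rangle t_{s_\alpha}$. By \cite{Dr} and \cite[Theorem 3.5]{RS}, $\HH$ is generated by $\CC[W]$ and the $\wt v$, with defining relations
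\begin{equation}\label{eq drinfeld}
t_w\wt v=\wt{w(v)}t_w,\qquad[\wt v_1,\wt v_2]=\kappa_k(v_1,v_2),
\end{equation}
where
\begin{equation}\label{eq kappa}
\kappa_k=-\frac14\sum_{\alpha,\beta\in R^+}k_\alpha k_\beta\,(\alpha^\vee\wedge\beta^\vee)\,t_{s_\alpha s_\beta}.
\end{equation}

\subsection{Linear and standard isomorphisms}

\begin{definition}
An isomorphism $\phi:\HH\to\HH'$ is \emph{linear of type $(g,\epsilon)$} if
\[
\phi(t_w)=\epsilon(w)t_{gwg^{-1}},\qquad\phi(\wt v)=\wt{g(v)}\qquad(w\in W,\ v\in V).
\]
Here $g:V\to V'$ is a linear isomorphism with $gWg^{-1}=W'$, and $\epsilon:W\to\{\pm1\}$ is a character. We call $\phi$ \emph{standard} if it restricts to a linear isomorphism $\HH_{\sms}\to\HH'_{\sms}$.
\end{definition}

Diagram automorphisms preserving $k$ are linear, and so is $\theta$, which has type $(-w_0,1)$. The Iwahori-Matsumoto involution is linear of type $(-1,\sgn)$.

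\begin{lemma}\label{lem filtered}
Let $\phi:\HH\to\HH'$ be an isomorphism of filtered algebras. Suppose that $\gr\phi$ is given by $v\mapsto g(v)$ and $w\mapsto\epsilon(w)gwg^{-1}$. Then $\phi$ is standard.
\end{lemma}

\begin{proof}
Identify $(V,W)$ with $(V',W')$ by $g$. Then $\phi(t_w)=\epsilon(w)t_w$ and $\phi(\wt v)=\wt v+\sum_w\eta_w(v)t_w$ with $\eta_w\in V^\vee$. By the first relation in \eqref{eq drinfeld}, $\eta_w$ is invariant under the centralizer of $w$. So $\eta_1$ vanishes on $V_{\sms}$, and $\eta_w$ vanishes on $(1-w)V$. The terms of degree one in the second relation give
\[
\eta_w(v_2)(1-w)v_1=\eta_w(v_1)(1-w)v_2 .
\]
If $w\neq1$, take $0\neq v_1\in(1-w)V$. Then $(1-w)v_1\neq0$ and $\eta_w(v_1)=0$, so $\eta_w=0$.
\end{proof}

\begin{lemma}\label{lem unique}
If $u\in\HH$ is a unit and $\Ad(u)$ is standard, then $u\in\CC^\times t_w$ for some $w\in W$.
\end{lemma}

\begin{proof}
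Let $\Ad(u)$ have type $(g,\epsilon)$ on $\HH_{\sms}$. It fixes $Z_{\sms}$, so $g$ fixes $S(V_{\sms})^W$ and hence lies in $W$. Replacing $u$ by $t_g^{-1}u$, we may assume that $u$ commutes with every $\wt v$. The leading term of $u$ then commutes with $V$ in $S(V)\rtimes W$. So it lies in $S(V)$ and is not a zero divisor. Now $uu^{-1}=1$ forces $u$ to have degree zero, and $u\in\CC^\times$.
\end{proof}

\subsection{The discriminant}
For a $W$-orbit $O\subset R$ put
\[
D_O=\prod_{\alpha\in O}(\alpha-k_\alpha)\in Z,\qquad D=D_k=\prod_OD_O .
\]
The $D_O$ are pairwise non-associated irreducible elements of $Z$. Indeed, if $k$ is non-zero on $O$, then $W$ permutes the distinct linear factors transitively. If $k$ is zero on $O$, then $D_O$ is up to sign the square of $\prod_{\alpha\in O\cap R^+}\alpha$, which is not invariant.

The next lemma is a version of Kato's irreducibility criterion for the principal series.

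\begin{lemma}\label{lem disc}
Over the fraction field of $Z$, the algebra $\HH$ becomes a matrix algebra of size $|W|$. For a maximal ideal $\fm\subset Z$, the algebra $\HH/\fm\HH$ is semisimple if and only if $D\notin\fm$.
\end{lemma}

\begin{proof}
The module $\HH\otimes_{\CC[W]}\CC=S(V)$ gives a homomorphism $\iota$ from $\HH$ to the matrix algebra $\End_Z(S(V))$. The divided difference operators $\partial_w$ form a left $S(V)$-basis of $\End_Z(S(V))$, because their values on the Schubert basis form a unitriangular matrix \cite[Chapter IV]{Hi}. Since $\iota(t_{s_\alpha})=1-(\alpha-k_\alpha)\partial_{s_\alpha}$ for $\alpha\in\Delta$, we have
\[
\iota(t_w)\in\pm\prod_{\beta\in R^+\cap w(-R^+)}(\beta-k_\beta)\,\partial_w+\sum_{x<w}S(V)\partial_x .
\]
The determinant of $\iota$ over $Z$ is the product of the norms of these leading coefficients. Up to a scalar it is thus a product of positive powers of all the $D_O$. This proves the first assertion. It also shows that the discriminant of the trace form of $\HH$ over $Z$ is a non-zero scalar times $(\det\iota)^2$. A finite-dimensional complex algebra is semisimple exactly when its trace form is non-degenerate.
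\end{proof}

\section{Twisted Euler-Poincar\'e pairing}\label{s EP}

\subsection{Definition of the pairing}\label{ss def}
By \cite[Section 3]{Ch2}, every $\HH$-module $X$ has a projective resolution with terms $\HH\otimes_{\CC[W]}(X\otimes\wedge^iV)$. The differential sends $h\otimes x\otimes v_1\wedge\dots\wedge v_i$ to
\begin{equation}\label{eq koszul}
\sum_j(-1)^{j+1}(h\wt v_j\otimes x-h\otimes\wt v_jx)\otimes v_1\wedge\dots\widehat{v}_j\dots\wedge v_i .
\end{equation}
In particular the Noetherian algebra $\HH$ has finite global dimension.

Let $\delta$ be an automorphism of $\HH$. We take $\langle\delta\rangle$ to be an infinite cyclic group. An $\HH\rtimes\langle\delta\rangle$-module is then an $\HH$-module $Y$ with a linear bijection $\delta_Y$ such that $\delta_Y(hy)=\delta(h)\delta_Y(y)$. Fix a finite-dimensional such $Y$.

Let $N$ be a finitely generated $\HH$-module and $a:N\to N$ a $\delta^{-1}$-semilinear map. Lift $a$ to a projective resolution of $N$. The rule $f\mapsto\delta_Y\circ f\circ a$ induces endomorphisms of the finite-dimensional spaces $\Ext^i_{\HH}(N,Y)$. Let $L(N,a)$ be the alternating sum of their traces. It is additive on exact sequences of pairs $(N,a)$, and also in $Y$.

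\begin{definition}
For a finite-dimensional $\HH\rtimes\langle\delta\rangle$-module $X$, let $\delta^*$ be the endomorphism of $\Ext^i_\HH(X,Y)$ obtained from $a=\delta_X^{-1}$. Put $\EP^\delta_\HH(X,Y)=L(X,\delta_X^{-1})$.
\end{definition}

For $\delta=\theta$ this is the definition in \cite{Ch1}.

\begin{lemma}\label{lem inner}
Let $\delta=\Ad(u)\circ\delta_0$, and let $\delta_0$ act on $X$ and $Y$ by $u^{-1}\delta$. Then $\EP^\delta_\HH(X,Y)=\EP^{\delta_0}_\HH(X,Y)$.
\end{lemma}

\begin{proof}
If $a$ lifts $\delta_X^{-1}$, then $au$ lifts $(u^{-1}\delta_X)^{-1}$. The map $\delta_Yfa$ is $\HH$-linear, so $u^{-1}\delta_Yfau=\delta_Yfa$.
\end{proof}

\subsection{The case of linear automorphisms}

\begin{proposition}\label{prop linear}
If $\delta$ is linear of type $(g,\epsilon)$, then
\[
\EP^{\delta}_{\HH}(X,Y)=\frac1{|W|}\sum_{w\in W}\tr_X\big((t_w\delta)^{-1}\big)\tr_Y(t_w\delta)\,{\det}_V\big(1-(wg)^{-1}\big).
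\]
\end{proposition}

\begin{proof}
The map $h\otimes x\otimes\omega\mapsto\delta(h)\otimes\delta_Xx\otimes g\omega$ is well defined on $\HH\otimes_{\CC[W]}(X\otimes\wedge^iV)$ and commutes with \eqref{eq koszul}. So $\delta^*$ is induced by the operator $\psi\mapsto\delta_Y\circ\psi\circ(\delta_X\otimes g)^{-1}$ on the complex $\Hom_W(X\otimes\wedge^\bullet V,Y)$. To find its trace in degree $i$, compose it with the projection of $\Hom_\CC(X\otimes\wedge^iV,Y)$ onto the $W$-invariants. The trace is
\[
\frac1{|W|}\sum_w\tr_X\big((t_w\delta)^{-1}\big)\tr_Y(t_w\delta)\tr_{\wedge^iV}\big((wg)^{-1}\big).
\]
The alternating sum of the traces is the same on a complex and on its cohomology.
\end{proof}

\begin{remark}\label{rmk outer}
Let $\delta$ be a diagram automorphism acting with finite order on $X$ and $Y$. Then the right side is the twisted elliptic pairing of \cite{CH1}, with the complex conjugate placed on $X$. For involutions the value is an integer, so the placement does not matter.

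The remark following \cite[Theorem 4.11]{Ch1} proposes the interchange of the factors of $A_1\times A_1$ as a counterexample to the formula. However, $\det(1-w\delta)=2$ there for both reflections $w$. So the elliptic pairing does not vanish, and both sides equal $1$ on the Steinberg module.
\end{remark}

\section{Isomorphisms between the centers}\label{s center}

\subsection{Estimates for an irreducible root system}
In this subsection $R$ is irreducible and spans $V$. Put
\[
n=\dim V,\qquad N=|R^+|,\qquad c=c(R)=\frac12+\frac n{2N}.
\]
Thus $c|R|=N+n$ is the sum of the degrees of the basic invariants. Recall that the Jacobian of the basic invariants is a non-zero multiple of $\prod_{\alpha\in R^+}\alpha$.

\begin{lemma}\label{lem U}
For every subspace $U\subset V$ we have $\frac nN|R^+\cap U|\leq\dim U$. Equality holds only for $U=0$ and $U=V$.
\end{lemma}

\begin{proof}
Let $P_U$ and $P_\alpha$ be the orthogonal projections onto $U$ and $\CC\alpha$, for the invariant Hermitian form. By Schur's lemma $\sum_{\alpha\in R^+}P_\alpha=N/n$. Hence
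\[
\frac Nn\dim U=\sum_{\alpha\in R^+}|P_U\alpha|^2\geq|R^+\cap U| .
\]
If equality holds, every root lies in $U$ or in $U^\perp$, so $U$ is $W$-stable.
\end{proof}

The next lemma is in the spirit of the inequality of Heckman-Opdam \cite{HO} for residual subspaces.

\begin{lemma}\label{lem L}
Let $L\subset V^\vee$ be a non-empty affine subspace. Let $p_L$ be the number of $\alpha\in R$ with $\alpha|_L=k_\alpha$, and $z_L$ the number with $\alpha|_L=0$. Then $c\,p_L\leq\codim L+\frac12z_L$.
\end{lemma}

\begin{proof}
Let $0<c'<c$, and regard $D_k$ as a polynomial on $V^\vee/W\cong\CC^n$. The density $|D_k|^{-2c'}$ on this space pulls back to a constant multiple of
\[
\Phi_k=|D_k|^{-2c'}\prod_{\alpha\in R^+}|\alpha|^2 .
\]
In particular $\Phi_0=\prod_{\alpha\in R^+}|\alpha|^{-2a}$ with $a=2c'-1<n/N$. By \cite[Theorem 0.1]{Mu}, this function is locally integrable if $a|R^+\cap U|<\dim U$ for every non-zero subspace $U$ spanned by roots. That holds by Lemma \ref{lem U}.

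Let $K$ be a closed ball around the origin of $V^\vee/W$. For a holomorphic function $F$, let $c_K(F)$ be the supremum of the $b$ such that $|F|^{-2b}$ is integrable near $K$. We have shown that $c_K(D_0)\geq c$. By \cite[Theorem 0.2(3)]{DK}, $c_K$ is lower semicontinuous for locally uniform convergence. So $c_K(D_{sk})>c'$ for all small $s$. Since $D_{sk}(s\lambda)=s^{|R|}D_k(\lambda)$, it follows that $\Phi_k$ is locally integrable on all of $V^\vee$.

We may assume $L\neq V^\vee$. Near a general point of $L$, the function $\Phi_k$ is a positive continuous function times a homogeneous function of degree $z_L-2c'p_L$ in the coordinates transverse to $L$. Integrability gives $z_L-2c'p_L+2\codim L>0$. Now let $c'$ tend to $c$.
\end{proof}

A \emph{degree function} on $S(V)$ is a map $\mu:S(V)\setminus\{0\}\to\mathbb R$ with $\mu(\CC^\times)=0$, $\mu(xy)=\mu(x)+\mu(y)$ and $\mu(x+y)\leq\max(\mu(x),\mu(y))$. We put $\mu(0)=-\infty$.

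\begin{lemma}\label{lem degree}
For every degree function $\mu$ there is a basis $1,x_1,\dots,x_n$ of $\CC\oplus V$ such that
\[
\sum_{j}\mu(x_j)+\sum_{\alpha\in R^+}\mu(\alpha)\leq c\,\mu(D).
\]
If equality holds, then either $\mu\leq0$ on $V$, or $\mu$ is a positive constant on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $\nu\in\mathbb R$ let $E_\nu=\{x\in\CC\oplus V:\mu(x)\leq\nu\}$. Choose the basis so that each $E_\nu$ is spanned by a subset of it. For $\nu\geq0$ we have $E_\nu=\CC\oplus U_\nu$ with $U_\nu\subset V$. For $\nu<0$ the space $E_\nu$ contains no non-zero constant. It therefore consists of the affine functions vanishing on a non-empty affine subspace $L_\nu$, of codimension $\dim E_\nu$.

Apply the identity $b=\int_0^\infty1_{b>\nu}\,d\nu-\int_{-\infty}^01_{b\leq\nu}\,d\nu$ to each of $\mu(x_j)$, $\mu(\alpha)$ and $\mu(\alpha-k_\alpha)$. Since $2c-1=n/N$, the right side of the inequality minus the left side equals
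\[
\int_0^\infty\Big(\dim U_\nu-\frac nN|R^+\cap U_\nu|\Big)d\nu+\int_{-\infty}^0\Big(\codim L_\nu+\frac12z_{L_\nu}-c\,p_{L_\nu}\Big)d\nu .
\]
Both integrands are non-negative by Lemmas \ref{lem U} and \ref{lem L}. The first is right continuous. So equality forces $U_\nu\in\{0,V\}$ for all $\nu\geq0$, which is the last assertion.
\end{proof}

\subsection{Preservation of degrees}
We return to arbitrary $\HH$ and $\HH'$. Call an algebra isomorphism $\phi:Z\to Z'$ \emph{admissible} if there is a bijection $O\mapsto O'$ between the orbits of roots such that $\phi(D_O)\in\CC^\times D'_{O'}$.

\begin{proposition}\label{prop center}
If $\phi$ is admissible, then $\phi(Z_{\sms})=Z'_{\sms}$, and $\deg\phi(f)=\deg f$ for all $f\in Z_{\sms}$.
\end{proposition}

\begin{proof}
Let $R_i$ be the irreducible components of $R$. Write $V_i$, $Z_i$, $D_i$ and $c_i$ for their spans, rings of invariants, discriminants and constants $c(R_i)$. Put $c_O=c_i$ for $O\subset R_i$. Let $f_1,\dots,f_n$ be the basic invariants of all the components. Let $y_1,y_2,\dots$ be the generators of $Z'$ consisting of the basic invariants $y_1,\dots,y_{n'}$ of the components of $R'$, followed by a basis of $(V')^{W'}$. Write
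\[
\omega=d\phi(f_1)\wedge\dots\wedge d\phi(f_n)=\sum_{|I|=n}J_I\,dy_I\neq0,\qquad y_I=\prod_{p\in I}y_p .
\]

\emph{Step 1.} Give the $y_p$ weights $b_p\in\ZZ_{\geq0}$, and let $\deg_b$ be the weighted degree on $Z'$. We claim that
\begin{equation}\label{eq key}
\deg_b(J_Iy_I)\leq\sum_ic_i\deg_b\phi(D_i).
\end{equation}
We also claim that if equality holds for some $I$, then there are numbers $a_i\geq0$ with
\begin{equation}\label{eq equality}
\deg_b\phi(f)\leq a_i\deg f\quad(0\neq f\in Z_i),\qquad\deg_b\phi(D_O)=a_i|O|\quad(O\subset R_i).
\end{equation}

Let $E$ be the field of Puiseux series in $T^{-1}$ over an algebraic closure of $\CC(y_1,y_2,\dots)$. Embed $Z'$ in $E$ by $y_p\mapsto y_pT^{b_p}$. The degree in $T$ then extends $\deg_b$. The derivations $\partial_p=y_p\,\partial/\partial y_p$ extend to $E$ by acting on coefficients, and they do not raise the degree. Since $E$ is algebraically closed, $\phi|_{Z_{\sms}}$ extends to an embedding $S(V_{\sms})\to E$. This gives a degree function $\mu$ on $S(V_{\sms})$.

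Choose coordinates $x_1,\dots,x_n$ by applying Lemma \ref{lem degree} to each component. By the chain rule, the following holds in $E$ up to a non-zero constant:
\[
J_Iy_I=\det\big(\partial_p\phi(f_q)\big)_{p\in I,\,q}=\prod_{\alpha\in R^+}\alpha\cdot\det(\partial_px_q)_{p\in I,\,q}.
\]
The degree of the right side is at most $\sum_{\alpha\in R^+}\mu(\alpha)+\sum_q\mu(x_q)$. Lemma \ref{lem degree} now gives \eqref{eq key}.

If equality holds in \eqref{eq key}, then it holds in that lemma for every component. When $\mu$ is a positive constant $a_i$ on $V_i\setminus\{0\}$, we get \eqref{eq equality}. Otherwise $\mu\leq0$ on $S(V_i)$. Since $\deg_b\geq0$ on non-zero polynomials, \eqref{eq equality} then holds with $a_i=0$.

\emph{Step 2.} Take $b_p=0$ for $p\leq n'$ and $b_p=1$ for $p>n'$. The right side of \eqref{eq key} is zero. So $J_I=0$ unless $I\subset\{1,\dots,n'\}$. Hence $n\leq n'$, and $n=n'$ by symmetry. Thus $\omega=J\,dy_1\wedge\dots\wedge dy_n$ with $J\neq0$. The equation $d\phi(f_q)\wedge\omega=0$ shows that $\phi(f_q)$ does not involve the $y_p$ with $p>n$. By symmetry, $\phi(Z_{\sms})=Z'_{\sms}$.

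\emph{Step 3.} Fix a component $R'_j$ of $R'$. Give its basic invariants their usual degrees, and give all other variables weight zero. Then \eqref{eq key} yields
\begin{equation}\label{eq average}
c'_j|R'_j|\leq\deg_b(Jy_1\cdots y_n)\leq\sum_{O'\subset R'_j}c_O|O'| .
\end{equation}
We claim that $c_O=c'_{O'}$ for all $O$. If not, choose an exception for which $\max(c_O,c'_{O'})$ is largest. Replacing $\phi$ by $\phi^{-1}$ if necessary, we may assume $c_O<c'_{O'}$. Let $R'_j$ contain $O'$. By the choice of $O$, every orbit $P$ with $P'\subset R'_j$ has $c_P\leq c'_j$. This contradicts \eqref{eq average}.

So equality holds throughout \eqref{eq average} for every $j$, and we obtain numbers $a_{ij}$ as in \eqref{eq equality}. For $O\subset R_i$, we have $a_{ij}>0$ if and only if $O'\subset R'_j$. Hence for each $i$ there is exactly one $j=\sigma(i)$ with $a_{ij}>0$, and $\phi(Z_i)\subset Z'_{\sigma(i)}$.

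By symmetry, $\sigma$ is a bijection and $\phi(Z_i)=Z'_{\sigma(i)}$. Thus $R_i$ and $R'_{\sigma(i)}$ have the same rank and the same constant $c$. They therefore have the same number of roots, and $a_{i\sigma(i)}=1$. So $\phi$ does not raise degrees on $Z_{\sms}$. The same is true of $\phi^{-1}$.
\end{proof}

The next lemma is a case of the lifting theorem for orbit spaces, for which see \cite{Sc}. We include the short proof.

\begin{lemma}\label{lem lift}
Suppose that $\phi$ is admissible and preserves degrees on all of $Z$. Then $\gr\phi:S(V)^W\to S(V')^{W'}$ is induced by a linear isomorphism $g:V\to V'$ with $gWg^{-1}=W'$.
\end{lemma}

\begin{proof}
The leading term of $D$ is $\prod_{\alpha\in R}\alpha$. So $\gr\phi$ defines a $\CC^\times$-equivariant isomorphism $(V')^\vee/W'\to V^\vee/W$ which matches the branch divisors.

Let $V^\vee_{\reg}$ be the complement of the reflection hyperplanes. Its fundamental group is generated by meridians. So its image in $\pi_1(V^\vee_{\reg}/W)$ is the normal subgroup generated by the squares of the meridians of the branch divisor. The isomorphism therefore lifts to a biholomorphic map $(V')^\vee_{\reg}\to V^\vee_{\reg}$, which conjugates $W'$ to $W$.

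The lift commutes with $\CC^\times$, since that group is connected. It is locally bounded on $(V')^\vee$, since the quotient map is proper. So it extends to a holomorphic map that is homogeneous of degree one, and such a map is linear. Let $g$ be its transpose.
\end{proof}

\section{Rigidity of invertible bimodules}\label{s rigid}

\subsection{A bimodule over the Rees algebras}\label{ss rees}
Equivalences of module categories are given by invertible bimodules. An isomorphism $\phi:\HH\to\HH'$ corresponds to the bimodule ${}_\phi\HH'$, on which $\HH$ acts through $\phi$. Two isomorphisms give isomorphic bimodules exactly when they differ by an inner automorphism.

Let $M$ be an invertible $(\HH,\HH')$-bimodule. It induces an isomorphism $\phi:Z\to Z'$, and $\HH/\fm\HH$ is Morita equivalent to $\HH'/\phi(\fm)\HH'$ for each maximal ideal $\fm$. By Lemma \ref{lem disc}, $\phi$ is admissible.

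Let $z_1,\dots,z_l$ be a basis of $V^W$. By Proposition \ref{prop center}, $Z'$ is the polynomial ring over $Z'_{\sms}$ in the $\phi(z_i)$. So some $Z'_{\sms}$-algebra automorphism of $Z'$ takes the $\phi(z_i)$ to a basis of $(V')^{W'}$. It extends to an automorphism of $\HH'=\HH'_{\sms}\otimes_{Z'_{\sms}}Z'$ which is the identity on $\HH'_{\sms}$. After twisting $M$ by this standard automorphism, \emph{we assume that $\phi$ preserves degrees on all of $Z$}.

Let $\cA=\bigoplus_i\HH_{\leq i}\hbar^i$ and $\cA'$ be the Rees algebras. Use $\phi$ to identify the Rees algebras of $Z$ and $Z'$ with one polynomial ring $\cZ$. Both $\cA$ and $\cA'$ are free over $\cZ$. The map $g$ of Lemma \ref{lem lift} identifies
\[
\cA/\hbar\cA=\cA'/\hbar\cA'=A:=S(V)\rtimes W
\]
as graded algebras over $C:=\cZ/\hbar\cZ=S(V)^W$.

Choose finitely many generators of the projective $Z$-module $M$. They generate a graded $(\cA,\cA')$-subbimodule of $M[\hbar^{\pm1}]$. Let $\cM$ be its double dual over $\cZ$. Then $\cM$ is a graded bimodule, finitely generated and reflexive of rank $|W|^2$ over $\cZ$, and $\cM[\hbar^{-1}]=M[\hbar^{\pm1}]$. By reflexivity, $\overline M=\cM/\hbar\cM$ is torsion free over $C$.

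For a character $\eta:W\to\{\pm1\}$, let $e_\eta\in\CC[W]$ be its idempotent.

\begin{lemma}\label{lem fibre}
Up to a shift of the grading, $\overline M\cong If$ as $A$-bimodules, where
\begin{enumerate}
\item $f\in S(V)$ is non-zero and homogeneous, and $w(f)=\epsilon(w)f$ for a character $\epsilon$ of $W$;
\item $I$ is a graded two-sided ideal of $A$ containing every $e_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} The algebra $\End_{\cA}(\cM)^{\mathrm{op}}$ is a $\cZ$-order containing $\cA'$, and the two agree after inverting $\hbar$. At the prime $(\hbar)$, the algebra $\cA'$ is Azumaya, since its residue algebra $\CC(V)\rtimes W$ is a matrix algebra. So it is a maximal order there. The two orders thus agree at all primes of height one. As $\cA'$ is free over $\cZ$, they are equal. In the same way $\End_{\cA'}(\cM)=\cA$.

\emph{Step 2.} Over the fraction field of $C$, both $\overline M$ and $A$ become the simple bimodule of a matrix algebra. So there is a non-zero homogeneous bimodule map $\overline M\to A$. It is injective because $\overline M$ is torsion free. Let $N$ be its image.

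Let $\fq\subset C$ be a prime of height one, with preimage $\fp\subset\cZ$. Put $S_\fq=S(V)\otimes_CC_\fq$, a principal ideal domain, and $\Lambda=S_\fq\rtimes W$. By averaging over $W$, every finitely generated torsion free $\Lambda$-module is projective. This applies to $N_\fq$. Since $\hbar\in\fp$ is not a zero divisor on $\cM$ or $\cA$, it follows that $\cM_\fp$ is projective over $\cA_\fp$. Its endomorphism ring therefore commutes with reduction modulo $\hbar$.

By Step 1, every endomorphism of the projective left module $N_\fq$ is a right multiplication by an element of $\Lambda$. The same holds with left and right interchanged. By the dual basis lemma, $N_\fq$ is an invertible ideal of $\Lambda$.

\emph{Step 3.} Let $p\in S(V)$ be the product of the distinct irreducible factors of a generator of $\fq$. It is semi-invariant, so $p\Lambda=\Lambda p$. We show that $N_\fq=\Lambda p^b$ for some $b\geq0$, by a standard argument for hereditary orders.

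The group $W$ permutes the maximal ideals of $S_\fq$ transitively. So the $\Lambda$-lattices in $\CC(V)$ are the $p^aS_\fq$, $a\in\ZZ$. Multiplication by $N_\fq$ is an order preserving bijection of this chain, hence a shift by some $b$. Then $p^{-b}N_\fq$ and its inverse stabilize every lattice in the chain. The left module $\Lambda$ is a direct sum of such lattices, because torsion free quotients split off. So both $p^{-b}N_\fq$ and its inverse lie in $\Lambda$, and $p^{-b}N_\fq=\Lambda$.

The exponent $b$ is non-zero only for the finitely many $\fq$ in the support of $A/N$, and these primes are homogeneous. Let $f$ be the product of the corresponding $p^b$. Then $I=Nf^{-1}$ is a graded two-sided ideal of $A$, and the support of $A/I$ has codimension at least two.

\emph{Step 4.} We have $e_\eta f=fe_{\eta\epsilon}$. The summand $e_\eta\cM e_{\eta\epsilon}$ of $\cM$ is reflexive of rank one over the polynomial ring $\cZ$, so it is free. Its reduction modulo $\hbar$ is isomorphic to $e_\eta Ie_\eta$. So $e_\eta Ie_\eta$ is a principal ideal of $e_\eta Ae_\eta\cong C$ whose zero set has codimension at least two. It is thus the unit ideal, and $e_\eta\in I$.
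\end{proof}

\subsection{The obstruction in codimension two}
Put $Q=A/I$. Our aim is to show that $Q=0$.

The minimal graded projective resolution of the left $\cA$-module $\cM$ has terms $\cA\otimes_{\CC[W]}U_i$. Modulo $\hbar$ it becomes the minimal resolution of $\overline M\cong I$, so it is finite. Let $\chi$ be the virtual character $\sum_i(-1)^iU_i$ of $W$. Setting $\hbar=1$ gives a resolution of the projective module $M$. Hence, for every finite-dimensional $\HH$-module $X$,
\begin{equation}\label{eq dim}
\dim\Hom_\HH(M,X)=\langle\chi,\Res_WX\rangle_W .
\end{equation}

\begin{lemma}\label{lem xi}
Let $J\subset\Delta$ have two elements, and put $|W_J|=2m$ and $d=|W|/2m$. There is a representation $\xi_J$ of $W_J$, possibly zero, with the following properties.
\begin{enumerate}
\item $\chi|_{W_J}=d\big(\reg-\xi_J\cdot(1-V_J+\sgn)\big)$, where $\reg$ is the regular character of $W_J$.
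\item $\xi_J$ contains neither $1$ nor $\sgn$. If $m\geq3$, it is a sum of two-dimensional irreducible representations with even multiplicities.
\end{enumerate}
If $\xi_J=0$ for all such $J$, then the support of $Q$ has codimension at least three.
\end{lemma}

\begin{proof}
Let $\lambda\in V^\vee$ have stabilizer $W_\lambda$, and let $\widehat S$ be the completion of $S(V)$ at $\lambda$. Complete $S(V)$, $A$ and $Q$ at the corresponding maximal ideal of $C$. The completion of $S(V)$ is a product indexed by $W\lambda$. Let $\iota$ be the idempotent of the factor $\widehat S$.

Then $Q_\lambda=\iota\widehat Q\iota$ is a quotient ring of $\iota\widehat A\iota=\widehat S\rtimes W_\lambda$. As a left $\widehat S\rtimes W_\lambda$-module, $\widehat S\otimes_{S(V)}Q=\iota\widehat Q$ is a sum of $|W/W_\lambda|$ copies of $Q_\lambda$. The element $\iota e_\eta\iota$ is a non-zero multiple of the idempotent of $\eta|_{W_\lambda}$. So that idempotent is zero in $Q_\lambda$, for every $\eta$.

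In particular $Q_\lambda=0$ if $|W_\lambda|\leq2$. Stabilizers are parabolic subgroups. So the support of $Q$ lies in the image of the union of the subspaces $\{\lambda:\lambda|_{V_J}=0\}$ with $|J|=2$.

Now take $W_\lambda=W_J$. Let $\cO$ be the localization of $\widehat S$ at the prime generated by $V_J$; it is obtained by inverting $W_J$-invariant elements. It is a regular local ring of dimension two, and $W_J$ acts trivially on its residue field $\Bbbk$. The ring $\cO\otimes_{\widehat S}Q_\lambda$ has finite length. Its associated graded for the maximal ideal of $\cO$ is a finite-dimensional $\Bbbk[W_J]$-bimodule. Let $\xi_J$ be the character of the left action. If $\xi_J=0$, then $Q$ vanishes at the generic point of $\{\lambda|_{V_J}=0\}$. This proves the last assertion.

No $\eta|_{W_J}$ occurs in this bimodule, on either side. If $m\geq3$, every one-dimensional character of $W_J$ extends to $W$, because the Coxeter graph has no cycles. Each multiplicity space for the left action is then a right $W_J$-module with only two-dimensional constituents. This proves (2).

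For (1), we compute the virtual $W_J$-character $\sum_i(-1)^i\Tor_i^{\cO}(\Bbbk,\cO\otimes_{S(V)}Q)$ in two ways. The resolution $A\otimes_{\CC[W]}U_\bullet\to A\to Q$ gives $d\cdot\reg-\chi|_{W_J}$. Additivity and the Koszul resolution of $\Bbbk$ give $d\,\xi_J\cdot(1-V_J+\wedge^2V_J)$.
\end{proof}

\begin{lemma}\label{lem vanish}
Assume one of the following:
\begin{enumerate}
\item[(a)] $M\cong\HH$ as a left $\HH$-module;
\item[(b)] $R$ has no component of type $I_2(m)$ with $m\geq4$.
\end{enumerate}
Then $\xi_J=0$ for all $J$.
\end{lemma}

\begin{proof}
(a) The ring $\gr\HH$ is Noetherian of finite global dimension, and its degree zero part $\CC[W]$ is semisimple. By Quillen's theorem on filtered rings \cite[\S6, Theorem 7]{Qu}, induction $K_0(\CC[W])\to K_0(\HH)$ is an isomorphism. So $\chi$ is the regular character of $W$. By Lemma \ref{lem xi}(1), $\xi_J(w)\det_{V_J}(1-w)=0$ for all $w\in W_J$. Hence $\xi_J$ vanishes on the non-trivial rotations, and its restriction to the rotation subgroup is a multiple of the regular representation. By Lemma \ref{lem xi}(2), this restriction has no invariants. So $\xi_J=0$.

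(b) Suppose that an irreducible representation $\sigma$ of $W_J$ extends to an $\HH_J$-module. Apply \eqref{eq dim} to the induced module. Since $\Hom_\HH(M,-)$ is an equivalence, we get
\begin{equation}\label{eq pos}
\langle\chi,\sigma\rangle_{W_J}>0 .
\end{equation}
Every one-dimensional $\sigma$ extends, with $\alpha\in J$ acting by $\sigma(s_\alpha)k_\alpha$.

Let $\sigma_j$ be the two-dimensional representation in which the product of the two simple reflections is a rotation through $2\pi j/m$. Then $\sigma_1=V_J$, $\sigma_0=1+\sgn$, $\sigma_j=\sigma_{m-j}$, and
\[
\sigma_j\cdot(1-V_J+\sgn)=2\sigma_j-\sigma_{j-1}-\sigma_{j+1}.
\]
For odd $m$, the representation $\sigma=\sigma_{(m-1)/2}$ also extends. Indeed, the traceless symmetric matrices in $\End(\sigma)$ form a copy of $V_J$. Their commutator spans the one-dimensional space $\Hom_{W_J}(\wedge^2V_J,\End(\sigma))$. So a multiple of the embedding $V_J\to\End(\sigma)$ satisfies the relations \eqref{eq drinfeld} of $(\HH_J)_{\sms}$.

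For $m\geq3$, let $n_j$ be the multiplicity of the irreducible representation $\sigma_j$ in $\xi_J$. It is even. By hypothesis $m\leq5$.

\emph{The case $m=2$.} Let $\sigma$ be a character other than $1$ and $\sgn$. Lemma \ref{lem xi} gives $\langle\chi,\sigma\rangle_{W_J}=d(1-\dim\xi_J)$. So $\xi_J=0$ by \eqref{eq pos}.

\emph{The case $m=3$.} Here $\langle\chi,\sigma_1\rangle_{W_J}=d(2-n_1)$, so $n_1=0$ by \eqref{eq pos}.

\emph{The cases $m=4,5$.} The component containing $J$ has rank at least three. So we can write $J=\{\alpha_1,\alpha_2\}$ and find $\alpha_3\in\Delta$ with $m_{\alpha_2\alpha_3}=3$ and $m_{\alpha_1\alpha_3}=2$. Put $t_i=t_{s_{\alpha_i}}$ and $K=\{\alpha_1,\alpha_3\}$.

Let $\CC x$ be an $\HH_J$-module on which $W_J$ acts trivially and whose weight $\lambda$ satisfies $\lambda(\alpha_3)=-k_{\alpha_3}$. In $X=\Ind_{\HH_J}^\HH\CC x$, put $y=x+t_3x$. The relation $vt_3=t_3s_{\alpha_3}(v)+k_{\alpha_3}\langle v,\alpha_3^\vee\rangle$ shows that $y$ is a weight vector of weight $s_{\alpha_3}\lambda$. Also $t_1y=t_3y=y$, so $\CC y$ is an $\HH_K$-module. Finally,
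\[
y+t_2y-t_3t_2y=2x,
\]
because $t_3t_2t_3x=t_2t_3t_2x=t_2t_3x$. So $X$ is a quotient of $\Ind_{\HH_K}^\HH\CC y$. By \eqref{eq dim} and the case $m=2$,
\[
\frac{|W|}{2m}(1+n_1)=\langle\chi,1\rangle_{W_J}\leq\langle\chi,1\rangle_{W_K}=\frac{|W|}4 .
\]
Hence $n_1<2$, and so $n_1=0$. This settles $m=4$. For $m=5$ we now have $\langle\chi,\sigma_2\rangle_{W_J}=d(2-n_2)$, and $n_2=0$ by \eqref{eq pos}.
\end{proof}

\subsection{The rigidity theorem}

\begin{lemma}\label{lem depth}
If the support of $Q$ has codimension at least three, then $Q=0$.
\end{lemma}

\begin{proof}
Suppose not. Let $\fp\subset\cZ$ be the preimage of a minimal prime of the $C$-module $Q$. Its height $h$ is at least $4$. Localize everything at $\fp$, and write $H^i$ for local cohomology.

The $\cZ$-module $\cM$ is free on the punctured spectrum. Away from $\hbar=0$ this is because $M$ is projective over $Z$. At the other points $\overline M\cong A$ is free over $C$. So $\Ext_{\cZ}^{h-2}(\cM,\cZ)$ has finite length, and by local duality so does $H^2(\cM)$. By reflexivity, $H^1(\cM)=0$.

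In the sequence $0\to\overline M\to A\to Q\to0$, the module $A$ has depth $h-1\geq3$ and $Q$ has finite length. Hence $H^1(\overline M)=Q$ and $H^2(\overline M)=0$. Multiplication by $\hbar$ on $\cM$ now gives an exact sequence
\[
0\to Q\to H^2(\cM)\xrightarrow{\ \hbar\ }H^2(\cM)\to0 .
\]
Comparing lengths gives $Q=0$ at $\fp$, a contradiction.
\end{proof}

\begin{theorem}\label{thm rigid}
Let $M$ be an invertible $(\HH,\HH')$-bimodule, and assume (a) or (b) of Lemma \ref{lem vanish}. Then $M\cong{}_{\phi_0}\HH'$ for a standard isomorphism $\phi_0$. In particular, every isomorphism $\HH\to\HH'$ has the form $\Ad(u)\circ\phi_0$ with $\phi_0$ standard. The unit $u$ is unique up to right multiplication by a scalar and an element of $W'$.
\end{theorem}

\begin{proof}
The twist made in Section \ref{ss rees} affects neither the hypotheses nor the conclusion. By Lemmas \ref{lem xi}, \ref{lem vanish} and \ref{lem depth}, $I=A$. So $\overline M\cong Af=fA$.

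Lift $f$ to a homogeneous element $u\in\cM$. By the graded Nakayama lemma, $\cM=\cA u=u\cA'$. Comparing ranks over $\cZ$ shows that $u$ is a free generator on both sides. So the rule $au=u\phi_0(a)$ defines a graded $\cZ$-algebra isomorphism $\phi_0:\cA\to\cA'$.

Modulo $\hbar$, it is the map $a\mapsto f^{-1}af$, which fixes $V$ and sends $w$ to $\epsilon(w)w$. Setting $\hbar=1$, we obtain a filtered isomorphism $\phi_0:\HH\to\HH'$ with $M\cong{}_{\phi_0}\HH'$. It is standard by Lemma \ref{lem filtered}.

The bimodule of an isomorphism satisfies (a). The uniqueness follows from Lemma \ref{lem unique}.
\end{proof}

\begin{example}\label{ex B2}
Let $R$ be of type $B_2$ and span $V$, with both parameters non-zero. We construct a self-equivalence that does not come from an automorphism. It is similar to the reflection functors of \cite{CBH}.

Let $r\in W$ be a rotation of order $4$, and let $e_j\in\CC[W]$ be the projection onto the $i^j$-eigenspace of $t_r$. Choose Drinfeld generators $p,q$, interchanged by a reflection, with $t_rp=ipt_r$ and $t_rq=-iqt_r$. By \eqref{eq kappa}, $[p,q]=\gamma(e_1-e_3)$ with $\gamma\neq0$.

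Put $e=e_0+e_2$. If $e$ kills a module, then so do $p$ and $q$, and hence so does $e_1-e_3$. The module is then zero. So $\HH$ is Morita equivalent to $e\HH e$.

Put $\zeta=pqe-\frac\gamma2(e_0-e_2)$. The relations show that $\zeta$ commutes with $W$, $p^2e$ and $q^2e$, and that $p^2q^2e=q^2p^2e=\zeta^2-\frac{\gamma^2}4e$. So $B=\CC[p^2e,q^2e,\zeta]$ is commutative. Comparing leading terms gives $e\HH e=B\rtimes(W/\{\pm1\})$.

Fix $B$ and twist the group elements by a character that is $-1$ on $r$. This is an automorphism of $e\HH e$, and it gives a self-equivalence of the category of $\HH$-modules. On the one-dimensional module with trivial $W$-action we have $p=q=0$ and $\zeta=-\gamma/2$. If $X$ is its image, then $t_r=-1$ and $\zeta=-\gamma/2$ on $eX$. So $pq=-\gamma\neq0$ on $eX$, whence $(1-e)X\neq0$ and $\dim X>1$. But automorphisms preserve dimensions.
\end{example}

\section{The pairing for an arbitrary automorphism}\label{s final}

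\subsection{Relation with the twisted elliptic pairing}
Let $\delta$ be any automorphism of $\HH$. By Theorem \ref{thm rigid}, $\delta=\Ad(u)\circ\delta_0$, where $\delta_0$ restricts to a linear automorphism of $\HH_{\sms}$ of some type $(g,\epsilon)$. Put $\dot\delta=u^{-1}\delta\in\HH\rtimes\langle\delta\rangle$.

Let $\fm\subset Z$ be a maximal ideal with $\delta(\fm)=\fm$. Since $\delta$ preserves $Z_{\sms}$, it acts on
\[
T_\fm=\fm/\big(\fm^2+(\fm\cap Z_{\sms})Z\big).
\]
We identify $V^W$ with $T_\fm$ by $z\mapsto z-z(\fm)$. Let $g_\fm=g\oplus\delta|_{T_\fm}\in GL(V)$. For a finite-dimensional module $X$, let $X_\fm$ be the summand killed by a power of $\fm$.

\begin{theorem}\label{thm formula}
For all finite-dimensional $\HH\rtimes\langle\delta\rangle$-modules $X$ and $Y$,
\[
\EP^{\delta}_{\HH}(X,Y)=\sum_{\fm=\delta(\fm)}\frac1{|W|}\sum_{w\in W}\tr_{X_\fm}\big((t_w\dot\delta)^{-1}\big)\tr_{Y_\fm}(t_w\dot\delta)\,{\det}_V\big(1-(wg_\fm)^{-1}\big).
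\]
If $R$ spans $V$, then also
\[
\EP^{\delta}_{\HH}(X,Y)=\frac1{|W|}\sum_{w\in W}\tr_X\big((t_w\dot\delta)^{-1}\big)\tr_Y(t_w\dot\delta)\,{\det}_V\big(1-(wg)^{-1}\big).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem inner} we may assume $\delta=\delta_0$. The second formula is then Proposition \ref{prop linear}.

We have $\Ext^i_\HH(X,Y)=\bigoplus_\fm\Ext^i_\HH(X_\fm,Y_\fm)$, and $\delta^*$ permutes the summands. So only fixed $\fm$ contribute to the trace. Both sides of the first formula are additive in $X$ and $Y$. Filtering by powers of $\fm$, we may assume that one fixed $\fm$ kills $X$ and $Y$. By Proposition \ref{prop linear} for $\HH_{\sms}$, it is then enough to prove
\begin{equation}\label{eq product}
\EP^\delta_\HH(X,Y)={\det}_{T_\fm}(1-\delta^{-1})\,\EP^\delta_{\HH_{\sms}}(X,Y).
\end{equation}

Let $B=Z/(\fm\cap Z_{\sms})Z=\CC[z_1,\dots,z_l]$, with coordinates $z_i$ vanishing at $\fm$. Then $\HH\otimes_{\HH_{\sms}}X=B\otimes X$, compatibly with $\delta$. Let $K_\bullet$ be the Koszul complex of $B$ on the $z_i$. Write $\delta^{-1}(z_i)=\sum_ja_{ij}z_j$ with $a_{ij}\in B$.

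The exterior powers of $(a_{ij})$ define a $\delta^{-1}$-semilinear chain map $a$ of $K_\bullet$. So $K_\bullet\otimes X$ is a resolution of the $\HH$-module $X$, and $a\otimes\delta_X^{-1}$ lifts $\delta_X^{-1}$. Each $K_p\otimes X$ is a sum of copies of $\HH\otimes_{\HH_{\sms}}X$. Frobenius reciprocity therefore gives
\[
\Ext^q_\HH(K_p\otimes X,Y)=(\wedge^pT_\fm)^*\otimes\Ext^q_{\HH_{\sms}}(X,Y).
\]
Since $\fm$ kills $Y$, the entries $a_{ij}$ act on these groups through their values at $\fm$. Those values form the matrix of $\delta^{-1}$ on $T_\fm$. Hence, in the notation of Section \ref{ss def},
\[
L(K_p\otimes X,\,a\otimes\delta_X^{-1})=\tr_{\wedge^pT_\fm}(\delta^{-1})\,\EP^\delta_{\HH_{\sms}}(X,Y).
\]
The alternating sum over $p$ is \eqref{eq product}.
\end{proof}

\subsection{Description of the automorphisms}
When $R$ spans $V$, Theorem \ref{thm rigid} identifies $\Out(\HH)$ with the group of linear automorphisms modulo $W$. The spans of the irreducible components are the irreducible $W$-submodules of $V_{\sms}$. So a linear isomorphism $\HH_{\sms}\to\HH'_{\sms}$ is a tensor product of linear isomorphisms between the factors attached to components. It remains to treat the irreducible case.

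\begin{proposition}\label{prop list}
Let $R$ and $R'$ be irreducible and span $V$ and $V'$. Up to conjugation by $W'$, the linear isomorphisms $\HH\to\HH'$ are those of type $(\tau\gamma,\epsilon)$. Here $\tau\in\CC^\times$, $\gamma$ is an isometry with $\gamma(\Delta)=\Delta'$, and for all $\alpha,\beta\in\Delta$ with $m_{\alpha\beta}\geq3$,
\begin{align*}
\epsilon(s_\alpha s_\beta)\,k_\alpha k_\beta&=\tau^2\,k'_{\gamma\alpha}k'_{\gamma\beta},\\
k_\alpha^2+k_\beta^2&=\tau^2\big((k'_{\gamma\alpha})^2+(k'_{\gamma\beta})^2\big)\qquad\text{if }m_{\alpha\beta}\neq4 .
\end{align*}
\end{proposition}

\begin{proof}
By Schur's lemma, the invariant real form and inner product of $V$ are unique up to scalars. So any $g$ with $gWg^{-1}=W'$ equals $\tau\gamma$ for a real isometry $\gamma$. It maps $R$ to $R'$, and modulo $W'$ it maps $\Delta$ to $\Delta'$. Identify $R$ with $R'$ by $\gamma$. By \eqref{eq drinfeld}, the pair $(g,\epsilon)$ defines an isomorphism if and only if $\kappa_{\epsilon k}=\kappa_{\tau k'}$, where $(\epsilon k)_\alpha=\epsilon(s_\alpha)k_\alpha$.

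The coefficient of $t_w$ in \eqref{eq kappa} is non-zero only for plane rotations $w$, and it involves only the roots in the plane $(1-w)V$. By $W$-equivariance, it suffices to consider the plane spanned by two simple roots $\alpha,\beta$.

Put $m=m_{\alpha\beta}$. The positive roots in this plane are $\alpha_0,\dots,\alpha_{m-1}$, at angles $j\pi/m$; let $k_j$ be their parameters. We have $s_{\alpha_j}s_{\alpha_l}=r^{j-l}$, where $r$ is the rotation through $2\pi/m$. Also $\alpha_j^\vee\wedge\alpha_l^\vee$ is $\sin((l-j)\pi/m)$ times a fixed $2$-form. So for $0<a<m$, the coefficient of $r^a$ is a fixed non-zero form times
\[
\sin\frac{a\pi}m\Big(\sum_{j=0}^{a-1}k_jk_{j+m-a}-\sum_{l=0}^{m-a-1}k_lk_{l+a}\Big).
\]
The bracket equals $(2a-m)k_\alpha k_\beta$ for odd $a$, and $(2a-m)(k_\alpha^2+k_\beta^2)/2$ for even $a$. The stated conditions follow.
\end{proof}

\begin{corollary}\label{cor iso}
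The algebras $\HH$ and $\HH'$ are isomorphic if and only if $\dim V=\dim V'$ and the components of $R$ and $R'$ can be matched so that corresponding components have the same type and the same invariant in the following list.
\begin{enumerate}
\item Type $A_1$: there is no invariant.
\item Rank at least $2$ with one orbit of roots: whether $k=0$.
\item Type $B_2$, with parameters $k_1,k_2$: whether $k_1k_2=0$.
\item Type $B_n$ with $n\geq3$, where $k_1$ is the parameter on the subgraph $A_{n-1}$: whether $k_1=0$, and if not, the number $(k_2/k_1)^2$.
\item Type $F_4$, or $I_2(m)$ with $m\geq6$ even: the unordered pair $\{k_1^2,k_2^2\}$, up to a common non-zero factor.
\end{enumerate}
If $R$ has no component of type $I_2(m)$ with $m\geq4$, this is also the criterion for Morita equivalence.
\end{corollary}

\begin{proof}
By Theorem \ref{thm rigid}, we only have to decide when the equations of Proposition \ref{prop list} have a solution $(\tau,\gamma,\epsilon)$. The sign $\epsilon(s_\alpha s_\beta)$ is arbitrary on an edge with even label, and is $1$ on the other edges. The list follows.
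\end{proof}

\begin{corollary}
Let $R$ be irreducible of rank at least $3$ and span $V$, and let $k$ be positive. Let $\Gamma_k$ be the group of automorphisms of the Coxeter graph preserving $k$. Then $\Out(\HH)=\Gamma_k\times\ZZ/2$, where the second factor is generated by the Iwahori-Matsumoto involution.
\end{corollary}

\begin{proof}
Since $k$ is positive and some edge has label $3$, Proposition \ref{prop list} gives $\tau^2>0$. It then gives $\epsilon(s_\alpha s_\beta)=1$ on every edge. Moving along the graph, we find $k_\alpha=|\tau|k_{\gamma\alpha}$ for all $\alpha\in\Delta$. Hence $\tau=\pm1$, $\gamma\in\Gamma_k$ and $\epsilon\in\{1,\sgn\}$. All these choices occur. Finally, $-1\in W\Gamma_k$, and the automorphism of type $(-1,\sgn)$ commutes with the others.
\end{proof}

There are further automorphisms in small rank. In type $B_2$ one may take $\tau=i$, with $\epsilon$ equal to $-1$ on exactly one simple reflection. In type $G_2$, the symmetry of the Coxeter graph gives an automorphism even when it does not preserve $k$.

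\subsection{Semi-positivity}

\begin{corollary}\label{cor positive}
Suppose that $R$ spans $V$ and has no component of type $A_1$ or $B_2$, and that $k$ takes non-zero real values. Let $\delta$ be any automorphism of finite order $d$. Then $\EP^\delta_\HH$ defines a positive semi-definite Hermitian form on the complexified Grothendieck group of finite-dimensional $\HH\rtimes\ZZ/d$-modules.
\end{corollary}

\begin{proof}
Each component has an edge whose label is not $4$. By Proposition \ref{prop list}, all the scalars $\tau$ are real. So $g$ preserves $V_0$.

In $\HH\rtimes\ZZ/d$, the element $\dot\delta^d$ is a unit of $\HH$ that induces a linear automorphism. By Lemma \ref{lem unique}, we can rescale $u$ so that $\dot\delta^d=t_x$ for some $x\in W$. Then $\dot\delta$ and the $\pm t_w$ generate a finite group. Hence $\tr_X((t_w\dot\delta)^{-1})=\overline{\tr_X(t_w\dot\delta)}$. Also $wg$ is a real matrix of finite order, so $\det_V(1-(wg)^{-1})\geq0$. The assertion follows from Theorem \ref{thm formula}.
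\end{proof}

Some restriction on $R$ is needed here. In type $A_1$, let $\delta$ have type $(i,1)$. Let $X$ and $Y$ be the two one-dimensional modules, with $\delta$ acting trivially. Then $\EP^\delta_\HH(X,Y)=\EP^\delta_\HH(Y,X)=i$, so the pairing is not Hermitian.

\begin{thebibliography}{CPWZ}

\bibitem[AO]{AO} J.~Antor and E.~Okada, \emph{A microlocal description of Aubert-Zelevinsky duality on unipotent $L$-parameters}, arXiv:2605.06180.

\bibitem[CPWZ]{CPWZ} S.~Ceken, J.~Palmieri, Y.~Wang and J.~Zhang, \emph{The discriminant controls automorphism groups of noncommutative algebras}, Adv. Math. 269 (2015).

\bibitem[Ch1]{Ch1} K.~Y.~Chan, \emph{On a twisted Euler-Poincar\'e pairing for graded affine Hecke algebras}, arXiv:1407.0956.

\bibitem[Ch2]{Ch2} K.~Y.~Chan, \emph{Duality for Ext-groups and extensions of discrete series for graded Hecke algebras}, Adv. Math. 294 (2016); arXiv:1410.1495.

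\bibitem[CH1]{CH1} D.~Ciubotaru and X.~He, \emph{Green polynomials of Weyl groups, elliptic pairings, and the extended Dirac index}, Adv. Math. 283 (2015).

\bibitem[CH2]{CH2} D.~Ciubotaru and X.~He, \emph{The cocenter of graded affine Hecke algebra and the density theorem}, arXiv:1208.0914.

\bibitem[CBH]{CBH} W.~Crawley-Boevey and M.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem[DK]{DK} J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. 20 (1986).

\bibitem[GKM]{GKM} J.~Gaddis, E.~Kirkman and W.~F.~Moore, \emph{On the discriminant of twisted tensor products}, arXiv:1606.03105.

\bibitem[HO]{HO} G.~Heckman and E.~Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. 145 (1997).

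\bibitem[Hi]{Hi} H.~Hiller, \emph{Geometry of Coxeter groups}, Pitman, 1982.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, \emph{Multiplier ideals of hyperplane arrangements}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[OS]{OS} E.~Opdam and M.~Solleveld, \emph{Homological algebra for affine Hecke algebras}, Adv. Math. 220 (2009).

\bibitem[Qu]{Qu} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[RS]{RS} A.~Ram and A.~Shepler, \emph{Classification of graded Hecke algebras for complex reflection groups}, Comment. Math. Helv. 78 (2003).

\bibitem[Re]{Re} M.~Reeder, \emph{Euler-Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups}, Compositio Math. 129 (2001).

\bibitem[Sc]{Sc} G.~W.~Schwarz, \emph{Isomorphisms preserving invariants}, arXiv:0804.3363.

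\end{thebibliography}

\end{document}
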